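\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exm}[thm]{Example}

\numberwithin{equation}{section}

\DeclareMathOperator{\im}{Im}

\begin{document}
\title[An explicit embedding of conformal Grushin spaces]{An explicit embedding of conformal Grushin spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of Romney's theorem that $\mathbb{R}^n$, with the length metric $d_E(\cdot,Y)^{-\beta}ds_E$, has a bi-Lipschitz embedding in a Euclidean space whenever this metric satisfies a H\"older condition. The embedding is given by a formula: its coordinates are Weierstrass functions evaluated at the points $x_j + i\,d_E(x,Y)$ of the upper half-plane. The proof uses only the triangle inequality, elementary bounds for the exponential function, and geometric series. The target dimension does not depend on the H\"older constant, and for $n \geq 2$ it is optimal up to a factor of $8$.
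\end{abstract}

\section{Introduction}\label{sec:intro}

Deciding whether a given metric space is bi-Lipschitz equivalent to a subset of some Euclidean space is a basic problem of metric geometry; see Heinonen \cite[Ch. 12]{Heinonen} and Semmes \cite{Semmes} for introductions. This paper concerns a family of spaces for which the problem was solved by Romney \cite{Romney}. Given a nonempty closed set $Y \subset \mathbb{R}^n$ and $\beta \in [0,1)$, the {\it $(Y,\beta)$-Grushin space} is $\mathbb{R}^n$ with the length metric $d_Y$ obtained by weighting Euclidean arc length by $d_E(\cdot,Y)^{-\beta}$, where $d_E$ is Euclidean distance (see Definition \ref{defi:grushin}). A line in $\mathbb{R}^2$ with $\beta = 1/2$ gives the classical Grushin plane, up to scale.

Our purpose is to give a direct proof of the following theorem. It is the main result of \cite[Thm. 1.1]{Romney}, with more precise constants. We write $[\cdot]$ for the integer part.

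\begin{thm}\label{thm:main}
Let $Y$ be a nonempty closed subset of $\mathbb{R}^n$ and let $0 \leq \beta < 1$. Suppose that
\begin{equation}\label{equ:holder}
d_Y(x,y) \leq H\,d_E(x,y)^{1-\beta} \qquad \text{for all } x,y \in \mathbb{R}^n.
\end{equation}
Then $(\mathbb{R}^n,d_Y)$ has an $L$-bi-Lipschitz embedding in $\mathbb{R}^{2mn}$, where
$$m = \left[\frac{1}{1-\beta}\right]+1, \qquad L = C\sqrt{n}\,\max\{H,4\},$$
and $C$ depends only on $\beta$.
\end{thm}

The proof in \cite{Romney} rests on a general embedding criterion of Seo \cite{Seo}, which is extended there for the purpose. One shows that $d_Y$ is quasisymmetric to $d_E$ and therefore doubling, embeds $Y$ by Assouad's theorem \cite{Assouad}, and embeds each cube of a Christ-Whitney decomposition of the complement. The criterion then assembles these maps by means of cutoff functions and a coloring of the cubes. Zolotov \cite[Thm. 3]{Zolotov} later proved a similar criterion, using nets in place of cubes. For $n=2$, a second proof in \cite{Romney} obtains the local embeddings from curvature bounds. When $Y$ is a line in the plane, embeddings of the least possible dimension were built by Wu \cite{Wu} and by Romney and Vellis \cite{RV}, through an iterative construction of quasiconformal maps.

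We use none of these results. For $\beta>0$ our embedding is
\begin{equation}\label{equ:F}
F(x) = \Big( W_l\big(x_j + i\,d_E(x,Y)\big) \Big)_{1 \leq j \leq n,\ 1 \leq l \leq m} \in \mathbb{C}^{mn},
\end{equation}
where, for a large number $q$ depending on $\beta$,
\begin{equation}\label{equ:W}
W_l(z) = \sum_{k \in l + m\mathbb{Z}} q^{k(1-\beta)}\big(e^{iz/q^k}-1\big), \qquad \im z \geq 0.
\end{equation}
The reason for this choice is that the wave $e^{iz/r}$ has amplitude $e^{-h/r}$ at height $h$. Thus the waves much shorter than $d_E(x,Y)$ die out near $x$, while on $Y$ all of them are present and produce a snowflake. This damping takes the place of the Whitney decomposition, the cutoff functions and the gluing.

The treatment of the series \eqref{equ:W} follows known ideas. Summing one map for each scale, and sorting the scales into residue classes so that a single term dominates, is the method of Assouad \cite{Assouad}; see Naor and Ren \cite{NR} for a recent account. On the real axis, $(W_1,\ldots,W_m)$ embeds a snowflaked line. Such curves were studied by Kahane \cite{Kahane} and Talagrand \cite{Talagrand}, and examples with Weierstrass-type coordinates were given by Buczolich, K\"aenm\"aki and Maga \cite{BKM} (see also \cite{Buczolich}). Ramey and Ullrich \cite{RU} used dominant terms of holomorphic lacunary series in a similar way, to bound derivatives from below in the disc. The step that appears to be new is to evaluate such series at $x_j + i\,d_E(x,Y)$, which reduces the theorem, for every $Y$ and $n$, to one two-point estimate in the half-plane.

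Section \ref{sec:background} contains the definitions. In Section \ref{sec:distance} we determine $d_Y$ up to a bounded factor (Lemma \ref{lemm:distance}), and in Section \ref{sec:weierstrass} we show that the increments of \eqref{equ:W} obey the same formula (Proposition \ref{prop:half_plane}). In Section \ref{sec:embedding} we compare the two to obtain Theorem \ref{thm:main}, and then discuss the target dimension.

\section{Background}\label{sec:background}

A map $f$ from a metric space $(X,d)$ to a Euclidean space is an {\it $L$-bi-Lipschitz embedding} if $L^{-1}d(x,y) \leq |f(x)-f(y)| \leq L\,d(x,y)$ for all $x,y \in X$. We identify $\mathbb{C}^N$ with $\mathbb{R}^{2N}$. Paths are absolutely continuous in the Euclidean sense, and $ds_E$ is Euclidean arc length.

\begin{defi}[Romney \cite{Romney}]\label{defi:grushin}
For a nonempty closed set $Y \subset \mathbb{R}^n$ and $\beta \in [0,1)$, put
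$$d_Y(x,y) = \inf_\gamma \int_\gamma d_E(\cdot,Y)^{-\beta}\,ds_E,$$
where $\gamma$ ranges over the paths joining $x$ to $y$. The pair $(\mathbb{R}^n,d_Y)$ is the {\it $(Y,\beta)$-Grushin space}, and \eqref{equ:holder} is called the {\it H\"older condition}.
\end{defi}

If $\beta=0$, then $d_Y = d_E$ and Theorem \ref{thm:main} is trivial. We therefore fix $0<\beta<1$ for the rest of the paper. We abbreviate $\delta(x) = d_E(x,Y)$; this function is $1$-Lipschitz with respect to $d_E$.

\section{The distance in a Grushin space}\label{sec:distance}

For $t>0$ and $h \geq 0$ let
$$\rho(t,h) = \frac{t}{\max\{t,h\}^{\beta}},$$
and let $\rho(0,h)=0$. As functions of $t$, $\rho(t,h)$ is increasing and $\rho(t,h)/t$ is nonincreasing. Hence
\begin{equation}\label{equ:rho}
\rho(s,h) \leq c\,\rho(t,h) \qquad \text{whenever } c \geq 1 \text{ and } s \leq ct.
\end{equation}
The next lemma is proved by length estimates of the kind used in \cite[Sec. 4]{Romney}.

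\begin{lemm}\label{lemm:distance}
Assume \eqref{equ:holder}. Let $x,y \in \mathbb{R}^n$, $t = d_E(x,y)$ and $h = \min\{\delta(x),\delta(y)\}$. Then
$$\tfrac12\,\rho(t,h) \leq d_Y(x,y) \leq \max\{H,2\}\,\rho(t,h).$$
\end{lemm}
\begin{proof}
We may assume that $t>0$ and $h = \delta(x)$. Any path from $x$ to $y$ begins with a subpath of Euclidean length $t$, on which $\delta \leq h+t \leq 2\max\{t,h\}$. This gives $d_Y(x,y) \geq 2^{-\beta}\rho(t,h)$.

If $h \leq t$, then $\rho(t,h) = t^{1-\beta}$ and the upper bound follows from \eqref{equ:holder}. If $h>t$, then $\delta \geq h - t/2 \geq h/2$ on the segment from $x$ to $y$, so $d_Y(x,y) \leq t(h/2)^{-\beta} = 2^\beta\rho(t,h)$.
\end{proof}

\section{Weierstrass functions on the half-plane}\label{sec:weierstrass}

Let $\mathbb{H} = \{z \in \mathbb{C}: \im z \geq 0\}$. The integer $m$ of Theorem \ref{thm:main} satisfies $m(1-\beta)>1$, so we may set
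$$\epsilon = \min\{m\beta,\ m(1-\beta)-1\}>0, \qquad q = 100^{1/\epsilon}.$$
With this $q$, let $W = (W_1,\ldots,W_m)$ be given by \eqref{equ:W}.

\begin{prop}\label{prop:half_plane}
The series \eqref{equ:W} converge absolutely on $\mathbb{H}$. There is $C \geq 1$, depending only on $\beta$, such that for all $z,w \in \mathbb{H}$,
$$C^{-1}\rho(t,h) \leq |W(z)-W(w)| \leq C\rho(t,h),$$
where $t = |z-w|$ and $h = \min\{\im z,\im w\}$.
\end{prop}
\begin{proof}
We may assume that $t>0$ and $h = \im w$, so that $z-w \in \mathbb{H}$. Put $R = \max\{t,h\}$. The term of wavelength $r>0$ changes between $w$ and $z$ by
$$D(r) := r^{1-\beta}\big|e^{iz/r}-e^{iw/r}\big| = r^{1-\beta}e^{-h/r}\big|e^{i(z-w)/r}-1\big|.$$
For $\zeta \in \mathbb{H}$ we have $|e^{i\zeta}-1| \leq \min\{|\zeta|,2\}$, since $|e^{i\zeta}| \leq 1$ on $\mathbb{H}$. Also $e^{-h/r} \leq \min\{1,r/h\}$, where we read $1/0$ as $\infty$. Therefore
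\begin{equation}\label{equ:term_upper}
D(r) \leq r^{1-\beta}\min\Big\{\frac{t}{r},\,2,\,\frac{t}{h}\Big\} \leq \frac{2t\,r^{1-\beta}}{\max\{r,R\}}.
\end{equation}
For $|\zeta| \leq 1$ the power series gives $|e^{i\zeta}-1| \geq |\zeta| - (e-2)|\zeta| \geq |\zeta|/4$. Therefore
\begin{equation}\label{equ:term_lower}
D(r) \geq r^{1-\beta}e^{-1}\frac{t}{4r} \geq \frac{t\,r^{-\beta}}{12} \qquad \text{if } r \geq R.
\end{equation}

Now choose $k \in \mathbb{Z}$ so that $r = q^k$ satisfies $R \leq r < qR$, and put $A = t\,r^{-\beta}$. Then $q^{-\beta}\rho(t,h) \leq A \leq \rho(t,h)$. By \eqref{equ:term_upper}, for every integer $p \geq 0$,
\begin{equation}\label{equ:decay}
D(q^{k+p}) \leq 2A\,q^{-p\beta}, \qquad D(q^{k-p}) \leq 2A\,q^{1-p(1-\beta)}.
\end{equation}
Summing these two geometric series gives $\sum_{p \in \mathbb{Z}} D(q^p) \leq C\rho(t,h)$, with $C$ depending only on $\beta$. For $w=0$ this is the absolute convergence of \eqref{equ:W}, and for general $w$ it gives the upper bound.

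For the lower bound, take $l \in \{1,\ldots,m\}$ with $l \equiv k \pmod m$. If $p = jm$ with $j \geq 1$, then both exponents of $q$ in \eqref{equ:decay} are at most $-j\epsilon$, so that $D(q^{k \pm jm}) \leq 2A \cdot 100^{-j}$. Together with \eqref{equ:term_lower}, this yields
\begin{align*}
|W_l(z)-W_l(w)| &\geq D(q^k) - \sum_{j \geq 1}\big(D(q^{k+jm}) + D(q^{k-jm})\big) \\
&\geq \Big(\frac{1}{12}-\frac{4}{99}\Big)A \geq \frac{\rho(t,h)}{24\,q^{\beta}}. \qedhere
\end{align*}
\end{proof}

\section{The embedding of Grushin spaces}\label{sec:embedding}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $F$ be the map \eqref{equ:F}. Given $x,y \in \mathbb{R}^n$, let $t$ and $h$ be as in Lemma \ref{lemm:distance}, and put
$$z_j = x_j + i\delta(x), \qquad w_j = y_j + i\delta(y), \qquad t_j = |z_j-w_j| \qquad (1 \leq j \leq n).$$
Then $\min\{\im z_j,\im w_j\} = h$ for every $j$. Since $\delta$ is $1$-Lipschitz, $t_j \leq 2t$ for every $j$. Since $t_j \geq |x_j-y_j|$, we have $t \leq \sqrt{n}\,t_j$ for at least one $j$. As $|F(x)-F(y)|^2 = \sum_j |W(z_j)-W(w_j)|^2$, Proposition \ref{prop:half_plane} and \eqref{equ:rho} give
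\begin{equation}\label{equ:F_estimate}
\frac{\rho(t,h)}{C\sqrt{n}} \leq |F(x)-F(y)| \leq 2C\sqrt{n}\,\rho(t,h).
\end{equation}
By Lemma \ref{lemm:distance},
$$\frac{d_Y(x,y)}{C\sqrt{n}\max\{H,2\}} \leq |F(x)-F(y)| \leq 4C\sqrt{n}\,d_Y(x,y),$$
which is the assertion of the theorem.
\end{proof}

The H\"older condition entered only in the case $h \leq t$ of Lemma \ref{lemm:distance}. In particular, \eqref{equ:F_estimate} holds for every nonempty closed set $Y$. Since $\rho(t,h) \leq t^{1-\beta}$, it follows that $F$ is bi-Lipschitz with respect to $d_Y$ if and only if \eqref{equ:holder} holds for some $H$. It is asked in \cite[Sec. 5]{Romney} how far the H\"older condition can be weakened; any weakening would thus require a different map.

We end with an example showing that the dimension in Theorem \ref{thm:main} has the right order in both $n$ and $\beta$.

\begin{exm}\label{exm:hyperplane}
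Let $n \geq 2$ and let $Y$ be a hyperplane. Two points at Euclidean distance $t$ in the same closed half-space can be joined by moving a distance $t$ directly away from $Y$, crossing over along a segment, and moving back. The weighted length of this path is at most $(1+2/(1-\beta))\,t^{1-\beta}$. For points on opposite sides, apply this twice, using the point where the segment between them meets $Y$. So the H\"older condition holds. By Lemma \ref{lemm:distance}, $d_Y$ is comparable to $d_E^{1-\beta}$ on $Y$, and hence $(Y,d_Y)$ has Hausdorff dimension $(n-1)/(1-\beta)$. No Euclidean space of smaller dimension contains a bi-Lipschitz copy of it, whereas
$$2mn \leq \frac{4n}{1-\beta} \leq 8\cdot\frac{n-1}{1-\beta}.$$
\end{exm}

\begin{thebibliography}{99}

\bibitem{Assouad}
Patrice Assouad.
\newblock Plongements lipschitziens dans $\mathbb{R}^n$.
\newblock {\em Bull. Soc. Math. France}, 111(4):429--448, 1983.

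\bibitem{Buczolich}
Zolt\'an Buczolich.
\newblock Purely unrectifiable sets, fractal percolation and graphs of functions.
\newblock arXiv:2606.15745, 2026.

\bibitem{BKM}
Zolt\'an Buczolich, Antti K\"aenm\"aki, and Bal\'azs Maga.
\newblock Level sets of prevalent Weierstrass functions.
\newblock Preprint, 2025.

\bibitem{Heinonen}
Juha Heinonen.
\newblock {\em Lectures on analysis on metric spaces}.
\newblock Universitext. Springer-Verlag, New York, 2001.

\bibitem{Kahane}
Jean-Pierre Kahane.
\newblock H\'elices et quasi-h\'elices.
\newblock In {\em Mathematical analysis and applications, Part B}, pages 417--433. Academic Press, New York, 1981.

\bibitem{NR}
Assaf Naor and Kevin Ren.
\newblock A threshold phenomenon for embeddings of Euclidean snowflakes and impossibility of dimension reduction.
\newblock arXiv:2609.01079, 2026.

\bibitem{RU}
Wade Ramey and David Ullrich.
\newblock Bounded mean oscillation of Bloch pull-backs.
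\newblock {\em Math. Ann.}, 291:591--606, 1991.

\bibitem{Romney}
Matthew Romney.
\newblock Conformal Grushin spaces.
\newblock {\em Conform. Geom. Dyn.}, 20:97--115, 2016. arXiv:1510.07591.

\bibitem{RV}
Matthew Romney and Vyron Vellis.
\newblock Bi-Lipschitz embedding of the generalized Grushin plane into Euclidean spaces.
\newblock {\em Math. Res. Lett.}, 24, 2017. arXiv:1503.06588.

\bibitem{Semmes}
Stephen Semmes.
\newblock Bilipschitz embeddings of metric spaces into Euclidean spaces.
\newblock {\em Publ. Mat.}, 43(2):571--653, 1999.

\bibitem{Seo}
Jeehyeon Seo.
\newblock A characterization of bi-Lipschitz embeddable metric spaces in terms of local bi-Lipschitz embeddability.
\newblock {\em Math. Res. Lett.}, 18(6):1179--1202, 2011.

\bibitem{Talagrand}
Michel Talagrand.
\newblock Approximating a helix in finitely many dimensions.
\newblock {\em Ann. Inst. H. Poincar\'e Probab. Statist.}, 28(3):355--363, 1992.

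\bibitem{Wu}
Jang-Mei Wu.
\newblock Bilipschitz embedding of Grushin plane in $\mathbb{R}^3$.
\newblock {\em Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 14(2):633--644, 2015.

\bibitem{Zolotov}
Vladimir Zolotov.
\newblock Bi-Lipschitz embeddings of $\mathrm{SRA}$-free spaces into Euclidean spaces.
\newblock arXiv:1906.02477, 2019.

\end{thebibliography}

\end{document}
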